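\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\par\nopagebreak\smallskip}
\newcommand{\stat}[1]{\medskip\noindent{\bf #1.}\ }
\newcommand{\pf}{\smallskip\noindent{\it Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\begin{document}

\title{Collapse or Isotropization of Every Bianchi Type IX Solution in Brans--Dicke Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the future of all Bianchi type IX solutions of Brans--Dicke theory with $\omega>-3/2$ and a comoving perfect fluid $p=\beta\rho$, $-1\le\beta<1$. No ansatz is made and the initial data are unrestricted. A solution either collapses in the Einstein frame, or isotropizes towards the flat power-law solution, or converges to the linearly expanding closed Friedmann--Robertson--Walker solution. The last two outcomes occur if and only if $2+(1-\beta)(1+3\beta)\omega<0$. Among data with a growing scalar field the first two outcomes are then open, and the third is the hypersurface that separates them. The proof rests on a function that is monotone during both expansion and contraction. We deduce that an infinite proper lifetime forces the expansion to become isotropic exactly when $\beta\le0$ or $\omega\ge-4/3$. We also show that the quadratic ansatz of Chauvet and Cervantes-Cota admits no anisotropic type IX solution for $\omega>-3/2$.
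\end{abstract}

\section{INTRODUCTION}

The idea that the Universe owes its isotropy to its dynamics goes back at least to Misner \cite{Mi}. Collins and Hawking \cite{CH} found that isotropization is exceptional in general relativity with ordinary matter. Wald \cite{Wa} proved that a positive cosmological constant isotropizes every initially expanding Bianchi model outside type IX. That type is harder, because its curvature can halt the expansion. Wald's theorem covers it when the cosmological constant is large compared with the initial curvature, and Kitada and Maeda \cite{KM} use a hypothesis of the same kind for power-law inflation. In the opposite direction, Lin and Wald \cite{LW} proved that a type IX universe cannot expand for an infinite time if its matter obeys the dominant energy condition and has non-negative mean pressure.

In the Jordan--Brans--Dicke (JBD) theory, Chauvet and Cervantes-Cota \cite{CC} studied the solutions for which $\psi=\phi a^{3(1-\beta)}$ is a quadratic polynomial in the time $\eta$ defined by $dt=a^{3\beta}d\eta$. Here $\phi$ is the scalar field and $a$ the mean scale factor. For types I and V these solutions are explicit, so their isotropization can be checked directly. For type IX one function remained undetermined, and an approach to the closed Friedmann--Robertson--Walker (FRW) solution was expected but not proved. Cervantes-Cota and Nahmad \cite{CN} returned to the problem and left open whether such type IX solutions exist. Mimoso and Wands \cite{MW} solved the axisymmetric type IX case for vacuum and stiff matter, and Guzm\'an \cite{Gu} studied the no-hair property in extended inflation. The isotropic JBD models are described by the phase planes of Holden and Wands \cite{HW}.

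The work closest to ours concerns a scalar field with potential $V\propto e^{-\lambda\Phi}$ in general relativity, which is conformally equivalent to JBD theory with $\beta=-1$. Its closed FRW and Kantowski--Sachs models were analyzed in \cite{Ha,CG}. For type IX, the dynamical systems study of van den Hoogen and Olasagasti \cite{HO} located the critical slope $\lambda^2=2$, with recollapse above it and an open set of isotropizing solutions below it. A recent extension to coupled dark matter classifies the fixed points and their stability \cite{AWS}. To our knowledge, no earlier result gives the fate of an arbitrary type IX solution in the range where both collapse and inflation are possible. Such a solution might oscillate forever, or expand forever with persistent shear.

Here we remove both the quadratic ansatz and the restrictions on the initial data. Theorem 1 lists all possible futures of a type IX solution and gives the rates of isotropization. Theorem 2 decides when an infinite lifetime in the physical (Jordan) frame implies isotropization. Theorem 3 answers the existence question of \cite{CC,CN} in the negative. Throughout we assume
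\[
\omega>-\tfrac32,\qquad p=\beta\rho,\qquad -1\le\beta<1,\qquad \rho>0,\qquad \phi>0,
\]
with the fluid moving orthogonally to the homogeneous slices.

\section{FRW EQUATIONS AND REFERENCE SOLUTIONS}

Introduce the constants
\begin{equation}
q=-\kappa=\frac{1+3\beta}{2}\in[-1,2),\qquad \nu=\sqrt{\frac{3}{3+2\omega}},\qquad c=\nu(1-q),
\end{equation}
\begin{equation}
\Gamma=2+(1-\beta)(1+3\beta)\omega,\qquad D=\kappa(2+\kappa)-c^2=-\tfrac12\nu^2\Gamma .
\end{equation}
A prime denotes the derivative with respect to conformal time $\tau$, where $dt=a\,d\tau$. Our variables are
\begin{equation}
w=\phi a^2=e^{2\alpha},\quad \phi=e^{2\nu\chi},\quad h=\alpha',\quad y=\chi',\quad
\mu=\frac{8\pi\rho a^2}{3\phi}.
\end{equation}
Thus $a=e^{\alpha-\nu\chi}$. Since $\rho a^{3(1+\beta)}$ is constant, $\mu\propto e^{-2q\alpha-2c\chi}$.

The metric $\phi g_{\mu\nu}$ obeys Einstein's equations with a massless scalar field coupled to the fluid \cite{Di}. In this Einstein frame the scale factor is $e^\alpha$, and proper time is given by $d\tilde t=\sqrt\phi\,dt=e^\alpha d\tau$. The FRW equations with curvature index $k$ are
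\begin{equation}
h^2=y^2+\mu-k,\qquad h'=-q\mu-2y^2,\qquad y'=-2hy+c\mu .
\end{equation}

Suppose $\Gamma<0$. Then $D$, $\kappa$ and $c$ are positive, and two known solutions will be needed. The flat solution of Nariai \cite{Na} has $y/h=x_*\equiv c/(2+\kappa)$, that is
\begin{equation}\label{flat}
a\propto t^\gamma,\quad \phi\propto t^m,\qquad
\gamma=\frac{2+2\omega(1-\beta)}{4+3\omega(1-\beta^2)}>1,\quad
m=\frac{2(1-3\beta)}{4+3\omega(1-\beta^2)} .
\end{equation}
The closed solution used in \cite{CC} is the equilibrium
\begin{equation}\label{closed}
h_*=\frac{c}{\sqrt D},\qquad y_*=\frac{\kappa}{\sqrt D},\qquad \mu_*=\frac{2\kappa}{D},
\end{equation}
for which $a=\sqrt{-2/\Gamma}\;t$ and $\phi\propto t^{-(1+3\beta)}$.

\section{TYPE IX FIELD EQUATIONS}

The metric can be taken diagonal \cite{EM}. We write it as $-dt^2+\sum a_i^2(e^i)^2$, where the invariant forms $e^i$ are orthonormal on the unit three-sphere. Put
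\[
a_i=ae^{b_i},\qquad \textstyle\sum b_i=0,\qquad n_i=e^{2b_i},\qquad s=b'.
\]
Norms and gradients in the $b$ plane refer to $|b|^2=\frac16\sum b_i^2$. The Hubble rates $H_i=\dot a_i/a_i$ and $H=\dot a/a$ are
\begin{equation}\label{Hi}
H_i=(h-\nu y+s_i)/a,\qquad H=(h-\nu y)/a .
\end{equation}
The spatial Ricci eigenvalues are $R_i/a^2$ and their sum is $6r/a^2$, where
\begin{equation}\label{r}
R_1=2[n_1^2-(n_2-n_3)^2]\ \ \text{(and cyclically)},\qquad 3r=2\sum n_i^{-1}-\sum n_i^2 .
\end{equation}
One has $\frac12(\nabla r)_i=2r-R_i$. The field equations are
\begin{align}
h^2&=y^2+\mu+|s|^2-r,\label{con}\\
h'&=-q\mu-2y^2-2|s|^2,\label{ray}\\
(wy)'&=cw\mu,\label{sc}\\
(ws)'&=\tfrac12w\nabla r,\label{sh}\\
\mu'&=2z\mu,\qquad z\equiv\kappa h-cy.\label{mu}
\end{align}
Since $w'=2hw$, they form an analytic autonomous system for $(b,s,h,y,\mu)$ on the six-dimensional surface (\ref{con}). The system is regular at $\mu=0$. With $E=|s|^2-r$ and $G=y^2+\mu$, so that $h^2=E+G$, it implies
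\begin{align}
(wh)'&=w[(2-q)\mu-2r], & (wz)'&=w[D\mu-2\kappa r],\label{hz}\\
E'&=-4h|s|^2, & G'&=-2h(q\mu+2y^2).\label{EG}
\end{align}

Solutions are extended to their maximal future interval $0\le\tau<T$. We say that a solution {\em collapses} if $\phi a^2\to0$ within a finite time $\tilde t$. The letters $C$ and $\epsilon$ denote positive constants that may change from line to line, and $r_-=\max(-r,0)$.

\head{The curvature term}

\stat{Lemma 1} {\it Order the axes so that $n_1\le n_2\le n_3$.

(a) $3r\le4\sqrt{n_1}-n_1^2\le3$. If $b\neq0$ then $R_3>2r$, so $b=0$ is the only critical point of $r$. Near it $r=1-8|b|^2+O(|b|^3)$.

(b) On any set $\{r\ge-C\}$, the function $f=\sum n_i^2/(\sum n_i)^2$ satisfies $\frac12\nabla f\cdot\nabla r\le-\epsilon r_-$.

(c) $2r-R_1=\frac43J$, where $J=(n_3-n_2)^2+n_1(n_2+n_3-2n_1)$. If $r\ge-C$ and $|b|$ is large enough, then $n_1<n_2$, $J\ge\frac34|r|$ and $J\ge e^{b_1}$.}

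\pf Since $n_1n_2n_3=1$, equation (\ref{r}) gives
\begin{gather}
3r=n_1(2n_2+2n_3-n_1)-(n_3-n_2)^2=4n_1n_2-(n_3-n_1-n_2)^2,\label{r2}\\
R_i-R_j=4(n_i-n_j)(n_i+n_j-n_k),\label{Rij}
\end{gather}
where $i,j,k$ are distinct.

(a) Let $d=\sqrt{n_3}-\sqrt{n_2}$. Then $n_1(n_2+n_3)=2\sqrt{n_1}+n_1d^2$ and $(n_3-n_2)^2\ge4n_1d^2$, which gives the bound. By (\ref{Rij}), $R_3\ge R_2$, and $R_3>R_1$ unless $b=0$. The expansion follows from (\ref{r}).

(b) If $n_3\ge8n_2$, then $3r\le-n_3^2/2$ by (\ref{r2}). Also $n_3/n_2\le n_3^{3/2}$. Hence $n_3/n_2$ is bounded on $\{r\ge-C\}$. From (\ref{Rij}),
\[
\tfrac12\nabla f\cdot\nabla r=-\frac{16}{(\sum n_i)^3}\sum_{i<j}n_in_j(n_i-n_j)^2(n_i+n_j-n_k).
\]
In the sum, the term $(1,3)$ is at least the modulus of the term $(1,2)$. The term $(2,3)$ is at least $3n_2n_3^2r_-$, because $(n_3-n_2)^2\ge3r_-$. So the right side is at most $-\frac{16}{9}(n_2/n_3)r_-$.

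(c) The identity follows from (\ref{r}) and (\ref{r2}). As $|b|\to\infty$ we have $n_1/n_3\to0$, while $n_3/n_2$ is bounded. Thus $n_1<n_2$ and $J\ge(n_3-n_2)^2+\frac12n_1(n_2+n_3)$, which implies both inequalities. \qed

Note that $f$ is a polynomial in the ratios $n_i/\sum n_j$. It is therefore bounded, together with its first and second derivatives in $b$.

\head{Continuation and limit points}

\stat{Lemma 2} {\it If $T<\infty$, then $\int_0^T|h|\,d\tau=\infty$. If moreover $h$ is bounded above, the solution collapses.}

\pf By (\ref{con}) and $r\le1$, both $|y|$ and $|s|$ are at most $|h|+1$. If $|h|$ were integrable, $\alpha$, $\chi$ and $b$ would converge. Then $\mu$ and $\nabla r$ would be bounded, and by (\ref{sc}), (\ref{sh}) and (\ref{hz}) so would $y$, $s$ and $h$. The solution would extend past $T$. If $h$ is bounded above, the divergence of the integral means that $\alpha\to-\infty$, and then $\int e^\alpha d\tau<\infty$. \qed

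The set $\{r\ge-C\}$ has three channels that reach infinity. The next lemma excludes escape along them. Control of these channels is also the main issue in \cite{LW}, but here neither $h$ nor the pressure is assumed to have a sign.

\stat{Lemma 3} {\it Suppose that $h$ is bounded, $w^2G\ge\epsilon$ and $\int|s|^2d\tau<\infty$. Then $T=\infty$, the orbit has a limit point as $\tau\to\infty$, and $b=s=0$ at every limit point.}

\pf Lemma 2 gives $T=\infty$, and (\ref{con}) bounds $y$, $\mu$, $s$ and $r$. So a limit point exists unless $|b|\to\infty$.

Suppose that $|b|\to\infty$. From some time on Lemma 1(c) applies, with a fixed axis 1 by continuity, and $b_1\to-\infty$. Since $(wb_1')'=\frac43wJ>0$, the function $wb_1'$ must stay negative. Hence $wJ$ is integrable, and so
\begin{equation}\label{int}
\int^\infty w|r|\,d\tau<\infty,\qquad \int^\infty we^{b_1}d\tau<\infty .
\end{equation}
By (\ref{hz}), $wh=w'/2$ has a limit in $(-\infty,\infty]$. This limit is not negative, because $w>0$.

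If the limit is zero, then $w=o(\tau)$, and (\ref{con}) gives $w^2r\ge w^2G-(wh)^2\ge\epsilon/2$ at late times. Thus $wr\ge1/\tau$ eventually, contrary to (\ref{int}).

If the limit is positive, then at late times $|b_1'|\le2|s|\le2\sqrt{h^2+|r|}\le2h+|r|/h$. Therefore
\[
(\ln we^{b_1})'=2h+b_1'\ge-\frac{w|r|}{wh}\ge-Cw|r| .
\]
So $we^{b_1}$ is bounded away from zero, again contrary to (\ref{int}).

Finally, the orbit through a limit point is locally a uniform limit of time translates of the solution. On it $s\equiv0$, since $|s|^2$ is integrable. Then $\nabla r=0$ by (\ref{sh}), and $b=0$. \qed

\head{A monotone function}

For $\beta\ge-1/3$ the function $h$ is non-increasing by (\ref{ray}). This is the homogeneous form of the monotonicity of the reduced Hamiltonian of Fischer and Moncrief \cite{FM}. It fails for $\beta<-1/3$, that is for $\kappa>0$. In that range define
\begin{equation}\label{L}
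L=h-\frac{2+\kappa}{c}\,y\,\xi^{\theta},\qquad \xi=\frac{\kappa\mu}{2y^2},\qquad \theta=\frac1{2+\kappa}.
\end{equation}
Since $|y|\xi^\theta=|y|^{\kappa\theta}(\kappa\mu/2)^\theta$, the function $L$ extends continuously to $y=0$ and to $\mu=0$. The exponent is chosen so that $h$ cancels in
\[
(\ln|y\xi^\theta|)'=\theta\Big[\kappa\Big(-2h+\frac{c\mu}{y}\Big)+2(\kappa h-cy)\Big]=2\theta cy(\xi-1).
\]
Equation (\ref{ray}) reads $h'=2y^2(\xi-1)-2|s|^2$. Hence, for $y\ne0$ and either sign of $h$,
\begin{equation}\label{Lp}
L'=-2y^2(\xi-1)(\xi^\theta-1)-2|s|^2\le0 .
\end{equation}

\section{TYPE IX SOLUTIONS AND THEIR ASYMPTOTIC BEHAVIOR}

\stat{Theorem 1} {\it Every type IX solution has exactly one of the following futures.

(i) It collapses.

(ii) It exists for all large $t$ and approaches the flat solution (\ref{flat}). The quantities $a_it^{-\gamma}$ and $\phi t^{-m}$ have positive limits, $tH\to\gamma$, and $H_i/H-1=O(t^{2-2\gamma})$.

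(iii) It exists for all large $t$ and approaches the closed solution (\ref{closed}). One has $a_i/t\to\sqrt{-2/\Gamma}$ and $tH\to1$, and $\phi t^{1+3\beta}$ has a positive limit. Both $a_i/a-1$ and $H_i/H-1$ are $O(t^{j_++\epsilon})$ for every $\epsilon>0$, where $j_+<0$ is the largest real part of a root of
\begin{equation}\label{j}
j^2+(1-3\beta)j-4\Gamma=0 .
\end{equation}

If $\Gamma\ge0$, only (i) occurs. If $\Gamma<0$, all three occur. Among the data with $\dot\phi>0$, those leading to (i) and to (ii) then form open sets, and those leading to (iii) form an analytic hypersurface which is the boundary of each. Moreover, for $\Gamma<0$, case (ii) holds if and only if at some instant
\begin{equation}\label{crit}
\dot\phi>0,\qquad \frac{d}{dt}\frac{\rho a^2}{\phi}>0,\qquad
\frac{8\pi\rho a^2}{\phi}>\frac{2(1+3\beta)(3+2\omega)}{\Gamma}.
\end{equation}}

The proof is divided into cases according to $\beta$ and the sign of $\dot\phi$.

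\head{Fluids with $\beta\ge-1/3$}

Here $q\ge0$, so $\Gamma>0$ and $h$ is non-increasing. Suppose that $h\ge0$ throughout. Then $h$ is bounded, $q\mu+2y^2+2|s|^2$ is integrable, and $(w^2G)'=2(2-q)hw^2\mu\ge0$. Lemma 3 provides a limit orbit, and on it $b=s=0$ and $y=q\mu=0$. Equation (\ref{sc}) then gives $c\mu=0$. As $q$ and $c$ do not both vanish, $\mu=0$, and (\ref{con}) becomes $h^2=-1$.

This contradiction shows that $h\le-\epsilon$ from some time on. If $T<\infty$ the solution collapses by Lemma 2. If $T=\infty$ it collapses because $e^\alpha$ decays exponentially. For $\beta\ge0$, the impossibility of eternal expansion also follows from \cite{LW} applied in the Einstein frame.

In the rest of the proof $\kappa>0$. Then $c>0$ and $wy$ is strictly increasing. So either $y<0$ throughout, or $y>0$ from some time on.

\head{A scalar field that always decreases}

The following lemma is stated for all $\beta\le0$, for later use.

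\stat{Lemma 4} {\it If $\beta\le0$ and $y<0$ throughout, then $t$ is bounded.}

\pf Let $\beta>-1$, and note that $d\eta\propto w\mu\,d\tau$. By (\ref{sc}), the negative quantity $a^{3(1-\beta)}\phi_\eta=2\nu wy$ equals $-K(\eta_1-\eta)$ for constants $K>0$ and $\eta_1$. In particular $\eta<\eta_1$. Young's inequality gives
\[
\frac{dt}{d\eta}=a^{3\beta}=\left[\frac{|\phi_\eta|}{K(\eta_1-\eta)}\right]^{-\beta/(1-\beta)}
\le|\phi_\eta|+[K(\eta_1-\eta)]^{\beta}.
\]
Both terms are integrable, since $\phi$ is positive and decreasing and $\beta>-1$.

Let $\beta=-1$. Put $du=\sqrt\mu\,d\tau$, $P=h/\sqrt\mu$ and $v=-y/\sqrt\mu>0$. Then $dt\propto\sqrt\phi\,du$, and
\[
(\ln\phi)_u=-2\nu v,\qquad P_u\le1-P^2-cvP,\qquad v_u\le-3Pv-c .
\]
Fix $\epsilon<c/26$ with $e^{c\epsilon}\le2$. Suppose that $\int v\,du\le\epsilon$ over an interval $[u_0,u_0+2]$ of existence. There $\tilde P=P\exp(c\int_{u_0}^u v)$ satisfies $\tilde P_u\le2-\tilde P^2/2$, so a value $\tilde P<-4$ would lead to blow-up within unit time. Hence $P\ge-4$ on $[u_0,u_0+1]$, and on that interval
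\[
0<v(u_0+1)\le v(u)+12\epsilon-c(u_0+1-u).
\]
Integration over $u$ gives $0<13\epsilon-c/2$, which is false. So $\int v\,du>\epsilon$ over every interval of length 2. Thus $\phi\le Ce^{-\nu\epsilon u}$, and $t$ is bounded. \qed

Now let $\kappa>0$ and $y<0$ throughout. By (\ref{L}) and (\ref{Lp}), $h\le L\le L(0)$. If $T<\infty$, the solution collapses by Lemma 2.

If $T=\infty$, then $w\mu$ is integrable by (\ref{sc}). Since $\chi$ decreases, $w^{1+\kappa}\le Cw\mu$. A positive integrable function whose logarithmic derivative is bounded above tends to zero, so $w\to0$. Finally $\tilde t$ is bounded by Lemma 4, because $\phi$ is bounded. The solution collapses in this case too.

\head{A growing scalar field: two trapping regions}

We may now assume $y>0$ from $\tau=0$ on. Consider the open sets
\[
{\cal C}=\{y>0,\ h<-\sqrt\mu\},\qquad {\cal I}=\{y>0,\ z>0,\ D\mu>2\kappa\}.
\]
The second is empty for $\Gamma\ge0$, and is the set (\ref{crit}) for $\Gamma<0$.

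In ${\cal C}$ we have
\[
(h^2-\mu)'=-4h(y^2+|s|^2)+2cy\mu>0 .
\]
So an orbit that enters ${\cal C}$ stays there, with $h\le-\epsilon$. Moreover $y'\ge2|h|y$ and $|h|\ge\max(\epsilon,y-1)$, which forces $T<\infty$. The solution collapses by Lemma 2.

In ${\cal I}$ the function $\mu$ increases and $(wz)'\ge w(D\mu-2\kappa)>0$. So an orbit that enters ${\cal I}$ stays there, with $h>cy/\kappa>0$. By (\ref{EG}), $E$ is non-increasing, and therefore $s$ and $r$ are bounded.

Suppose that $\mu$ were bounded. Then $y'\le-2cy^2/\kappa+c\mu$ would bound $y$, and hence $h$, so that $T=\infty$. But $z'\ge\epsilon-2hz$ would then keep $z$ away from zero and make $\mu$ unbounded. Therefore $\mu\to\infty$ and $h\to\infty$. Also $\alpha\to\infty$, because $\mu\le Ce^{2\kappa\alpha}$.

Take $\alpha$ as time. The ratio $v=y/\sqrt\mu$ obeys $v_\alpha\le-2v+c\sqrt\mu/h$, and $\mu\le h^2+1$, so $v$ is bounded. Consequently $\Omega=\mu/h^2=(1+v^2+E/\mu)^{-1}$ is bounded away from zero. With $x=y/h$, equations (\ref{con})--(\ref{sc}) give
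\[
x_\alpha=-(2+\kappa)\Omega\,(x-x_*)+O(h^{-2}),\qquad
(\ln h)_\alpha=\kappa-(2+\kappa)x^2+O(h^{-2}).
\]
Hence $x\to x_*$ and $(\ln h)_\alpha\to\delta\equiv D/(2+\kappa)\in(0,1)$. The error terms then decay exponentially, and so does $x-x_*$. It follows that $he^{-\delta\alpha}$ has a positive limit and that $\chi-x_*\alpha$ converges. Since $b_\alpha=s/h$, the shape $b$ has a limit $b_\infty$. Integration of (\ref{sh}) now gives
\begin{equation}\label{rate}
hs\to\frac{\nabla r(b_\infty)}{2(2-\delta)} .
\end{equation}
Finally, $dt/d\alpha=a/h$ is asymptotic to a multiple of $e^{(1-\nu x_*-\delta)\alpha}$, and
\[
1-\nu x_*-\delta=1-\kappa+\frac{\nu^2\kappa(1+\kappa)}{2+\kappa}>0 .
\]
So $t\to\infty$. Dividing $1-\nu x_*$, $2\nu x_*$ and $\delta$ by this number gives $\gamma$, $m$ and $\gamma-1$. Together with (\ref{Hi}) and (\ref{rate}), this is case (ii).

\head{Solutions that avoid both regions}

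Suppose that $y>0$ and that the orbit never enters ${\cal C}\cup{\cal I}$. We first prove that $h$ is bounded.

Whenever $h^2>\mu$ we must have $h>0$. In particular $E>0$ implies $E'\le0$, so
\[
-1\le E\le E_0\equiv\max(E(0),0).
\]
Thus $s$ and $r$ are bounded. Next we bound $\mu$. If $D>0$ this is immediate, since outside ${\cal I}$ the function $\mu$ cannot increase while it exceeds $\mu_*$.

Let $D\le0$, so that $c>\kappa$. While $h\le0$ the function $\mu$ decreases, and at $h=0$ the constraint gives $\mu\le1$. So $\mu\le\max(1,\mu(0))$ whenever $h\le0$. Put $\mu_1=\max(2,\mu(0))$. Wherever $\mu>\mu_1$ we then have $h>0$, and in fact $h>1$ by (\ref{con}).

By (\ref{hz}), (\ref{sh}) and Lemma 1(b),
\[
z'+2hz\le2\kappa r_-,\qquad f''+2hf'\le C|s|^2-\epsilon r_- .
\]
Hence $\zeta=z+(2\kappa/\epsilon)f'$ satisfies $\zeta'+2h\zeta\le C|s|^2$. Consider an interval $(\tau_1,\tau_2)$ on which $\mu>\mu_1$, with $\mu(\tau_1)=\mu_1$. On it (\ref{EG}) gives $4\int|s|^2d\tau\le E_0+1$. The positive part of $\zeta$ obeys $\zeta_+'+2\zeta_+\le C|s|^2$ almost everywhere, and so
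\[
\ln\frac{\mu(\tau_2)}{\mu_1}+\frac{4\kappa}{\epsilon}\,[f(\tau_2)-f(\tau_1)]
=2\int_{\tau_1}^{\tau_2}\zeta\,d\tau\le\zeta_+(\tau_1)+C .
\]
At $\tau_1$ we have $h\le y+\sqrt{\mu_1+E_0}$, so $z\le\kappa\sqrt{\mu_1+E_0}$ because $c>\kappa$. Since $f$ and $f'$ are bounded, $\mu(\tau_2)$ has a bound that is independent of the interval.

Thus $\mu$ is bounded for every $D$. If $y>1$, then $h^2>\mu$, so $h\ge y-1$ and $y'\le-2y(y-1)+c\mu$. Hence $y$ is bounded, and so is $h^2=E+G$.

It follows that $L$ is bounded, and (\ref{Lp}) shows that $|s|^2$ is integrable. Also $w^2G\ge(wy)^2\ge\epsilon$. By Lemma 3 the set of limit points is not empty. On this set $b=s=0$, $y\ge0$ and $L$ is constant.

A limit point cannot have $y=0$. There $\mu=h^2+1$ and $y'>0$, so the orbit through it would contain limit points with $y<0$. Equation (\ref{Lp}) therefore gives $\xi\equiv1$ on every limit orbit. Then $h'=0$, and the relations $\kappa\mu=2y^2$ and $y^2+\mu=h^2+1$ make $y$ and $\mu$ positive constants. So $z\equiv0$, and (\ref{hz}) gives $D\mu=2\kappa$.

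For $\Gamma\ge0$ this is impossible, so in that range every solution collapses. For $\Gamma<0$ the only limit point is (\ref{closed}). The orbit converges to it, since otherwise it would have another limit point on a small sphere around it.

\head{The threshold}

Let $\Gamma<0$ and linearize at (\ref{closed}). The anisotropy decouples and obeys
\[
b''+2h_*b'+8b=0,
\]
which gives four eigenvalues with negative real part. With $\mu=\mu_*e^{2u}$, the Jacobian in $(h,y,u)$ is
\[
\begin{pmatrix}0&-4y_*&2\kappa\mu_*\\-2y_*&-2h_*&2c\mu_*\\ \kappa&-c&0\end{pmatrix},
\]
with characteristic polynomial $\sigma(\sigma^2+2h_*\sigma-4\kappa)$. Its null vector $(h_*,y_*,1)$ is transverse to the constraint surface. On that surface the equilibrium is therefore hyperbolic, with one unstable direction and a five-dimensional analytic stable manifold.

Orbits in the stable manifold converge exponentially in $\tau$. So $\alpha-h_*\tau$ and $\chi-y_*\tau$ converge, and $t$ is asymptotic to a multiple of $e^{\nu\tau/\sqrt D}$. Equation (\ref{sh}) can be written as a homogeneous linear system for $(b,s)$ whose coefficients tend to those of the linearization. Expressed in $t$, its limiting exponents are the roots of (\ref{j}). This is case (iii).

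Among data with $y>0$, cases (i) and (ii) are now equivalent to entering ${\cal C}$ and ${\cal I}$ respectively. Both conditions are open.

The unstable manifold lies in $b=s=0$. Its tangent vector has a non-zero $u$ component, as the first and third rows of the Jacobian show. Near the equilibrium, $u$ and $z=u'$ thus have the same sign on it. The branch with $u>0$ lies in ${\cal I}$. On the other branch $(wz)'=wD(\mu-\mu_*)$, so $z<0$ and $\mu<\mu_*$ persist. This excludes (ii) and (iii), so that branch enters ${\cal C}$.

By the Hartman--Grobman theorem, data close to the local stable manifold follow one branch or the other, according to the side on which they lie. They therefore enter ${\cal I}$ from one side and ${\cal C}$ from the other. The flow carries this picture to every point of the stable manifold with $y>0$. Theorem 1 is proved. \qed

\head{Lifetime in the Jordan frame}

Collapse was defined through the Einstein frame. We now express it in the proper time $t$ of the fluid.

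\stat{Theorem 2} {\it (a) If $\beta\le0$ or $\omega>-4/3$, every collapse takes place at finite $t$. If $\omega>0$, then also $a\to0$.

(b) If $\beta>0$ and $\omega=-4/3$, every solution with $t\to\infty$ has $H_i/H\to1$.

(c) If $\beta>0$ and $\omega<-4/3$, there is a non-empty open set of solutions with $t\to\infty$ and $a\to\infty$ for which $H_i/H\not\to1$.

Hence an infinite lifetime implies $H_i/H\to1$ if and only if $\beta\le0$ or $\omega\ge-4/3$.}

\pf In every collapse found above, $h$ is bounded above. If $q>0$, then at late times $G'\ge2q|h|G$ and $|h|\ge\max(\epsilon,\sqrt G-1)$. So $T<\infty$, and $h\to-\infty$ by Lemma 2 and monotonicity.

Let $\beta\le0$. If $y<0$ throughout, Lemma 4 bounds $t$. Otherwise $\phi$ eventually increases, so $dt\le C\,d\tilde t$, and $t$ is bounded in a collapse.

Let $\beta>0$ and $\omega\ge-4/3$, that is $q>1/2$ and $\nu\le3$. The function $W=-(h+\nu y/9)/a$ satisfies
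\[
a^2\frac{dW}{dt}=\Big(h-\frac{\nu y}{3}\Big)^2+2\Big(1-\frac{\nu^2}{9}\Big)y^2+2|s|^2+\Big(q-\frac{\nu c}{9}\Big)\mu,
\]
and every term is non-negative. The constraint gives $\limsup|x|\le1$ for $x=y/h$. So eventually $W>0$ and
\[
\frac{dW}{dt}\ge\left(\frac{1-\nu x/3}{1+\nu x/9}\right)^2W^2 .
\]
Thus $t$ is bounded unless $\nu=3$ and $\limsup x=1$. In that case use
\[
x'=|h|\,[(2-q)x-c]\,\Omega-2xr/|h| .
\]
Since $c=3(1-q)<2-q$, we have $x'\ge-4/|h|$ for $x$ near 1. The right side is integrable because $T<\infty$, so $x\to1$. Then $s/h\to0$ by (\ref{con}), and (\ref{Hi}) gives (b).

Let $\omega>0$, that is $\nu<1$. Then $(\ln a)'\le h+\nu(|h|+1)$, which is bounded above in a collapse. If $T<\infty$, Lemma 2 gives $a\to0$. If $T=\infty$, then $q\le0$ and there are two cases. If $\phi$ eventually increases, then $a^2\le Cw\to0$. If $y<0$ throughout, then $a^{1-3\beta}\propto w\mu$ is integrable and has logarithmic derivative bounded above, so again $a\to0$. This completes (a).

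For (c) we use a Kasner regime stabilized by the scalar field, as in \cite{BK}. Put $\Sigma=s/h$, $N_i=n_i/|h|$ and $Q=-h'/h^2$. Then
\[
(\ln N_i)_\alpha=Q+2\Sigma_i,\qquad(\ln\Omega)_\alpha=2(Q-q-cx),
\]
while $Q-2$, $x_\alpha$ and $\Sigma_\alpha$ are $O(\Omega+\sum N_i^2)$ for bounded $x$ and $\Sigma$. Since $\nu>3$ and $3(1-q)<2-q$, there is an $x_0\in(3/\nu,1)$ with $cx_0<2-q$. Take
\[
x=x_0,\qquad\Sigma=\sqrt{1-x_0^2}\,(2,-1,-1),\qquad b=0,\qquad\mu=1,
\]
with $h$ large and negative. These data satisfy (\ref{con}), and near them the logarithmic derivatives above exceed a positive constant. As $\alpha$ decreases, $\Omega$ and the $N_i$ therefore decay exponentially from small initial values. The total change in $(x,\Sigma)$ is then small, so this regime persists as $\alpha\to-\infty$. The same holds for all nearby data.

The limits satisfy $\nu x_\infty>3$ and $\Sigma_\infty\ne0$. As functions of $-\alpha$, the quantities $a$ and $|dt/d\alpha|=a/|h|$ grow with exponents $\nu x_\infty-1$ and $\nu x_\infty-3$. Finally $H_i/H-1\to\Sigma_{i,\infty}/(1-\nu x_\infty)$. This proves (c). \qed

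\head{The quadratic ansatz}

\stat{Theorem 3} {\it If $\psi=\phi a^{3(1-\beta)}$ is a polynomial of degree at most two in $\eta$ on some interval of a type IX solution, then $a_1=a_2=a_3$.}

\pf Up to constant factors, which we drop, $\psi=w^2\mu$ and $d\eta=w\mu\,d\tau$. Put $\bar h=wh$, $\bar y=wy$, $\bar z=wz$ and $S=w|s|$. Then
\begin{equation}\label{eta}
\bar h_\eta=2-q-2r/\mu,\qquad\bar y_\eta=c,\qquad\psi_\eta=4\bar h+2\bar z=2(2-q)\bar h-2c\bar y .
\end{equation}
So the hypothesis says that $r=\ell\mu$ for a constant $\ell$. By analyticity this holds on the whole solution, extended in both time directions. The functions $\bar h$, $\bar y$ and $\bar z$ are affine in $\eta$, and
\begin{equation}\label{S}
\bar z_\eta=D-2\kappa\ell,\qquad(S^2)_\eta=2\ell\bar z,\qquad\bar h^2=\bar y^2+S^2+(1-\ell)\psi .
\end{equation}
In the time $\varsigma$ defined by $d\varsigma=d\eta/\psi$,
\begin{equation}\label{vs}
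\alpha_\varsigma=\bar h,\qquad(\ln\mu)_\varsigma=2\bar z,\qquad|b_\varsigma|=S,\qquad b_{\varsigma\varsigma}=\tfrac12w^2\nabla r .
\end{equation}
Assume that $b\not\equiv0$. By time reversal, Theorem 1 applies at both ends of the $\eta$ interval.

\smallskip
{\it Step 1: $\ell>0$, and there is a finite end at which $\bar z\ne0$.} A finite end is a collapse, because $\bar y$ is unbounded in cases (ii) and (iii). Since $\alpha_\eta=\bar h/\psi$, such an end is a root of $\psi$, and there $|\varsigma|\to\infty$.

Suppose that one end is infinite, say $\eta\to+\infty$. Eventually $\psi_\eta\ge0$ and $c\bar y\ge0$, so $\bar h\ge0$ by (\ref{eta}), and there is no collapse. In case (ii), $r$ is bounded and $\mu\to\infty$, so $\ell=0$ and $S$ is constant. But then $r(b_\infty)=0$, so $\nabla r(b_\infty)\ne0$, and (\ref{rate}) gives $S\to\infty$. Hence case (iii) holds, with $\ell=1/\mu_*$ and $\bar z$ constant. If $\bar z=0$, then $r\equiv1$ and $b\equiv0$. So $\bar z\ne0$. Then $S^2$ is affine and not constant, so the other end is finite.

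Suppose instead that both ends are finite. They are simple roots of $\psi$, and $\varsigma$ covers the real line. If $\ell\le0$, the two largest $n_i$ never coincide, since that would make $r>0$ by (\ref{r2}). The largest $b_i$ is then a positive, strictly concave function of $\varsigma$ by Lemma 1(a), which is impossible. So $\ell>0$.

If in addition $\bar z\equiv0$, then $\mu$, $r>0$ and $S$ are constant, and $b$ is bounded by Lemma 1(a). As $w^2=\psi/\mu$ decays exponentially in $\varsigma$, the velocity $b_\varsigma$ converges, necessarily to zero. Then $S=0$ and $b\equiv0$. So the affine function $\bar z$ is non-zero at one of the ends.

\smallskip
Take the end found in Step 1 to be the future one, $\eta=\eta_1$, and mark the values of $\bar h,\bar y,\bar z,S$ there by the index 1. Since $\mu\le1/\ell$, we have $\bar z_1<0$, and $r\to0$ through positive values. Collapse requires $\bar h_1\le0$. Equality would give $\bar y_1=\bar z_1=0$ by (\ref{S}), so $\bar h_1<0$. Hence $\psi_\eta(\eta_1)=-2K$ with $K>0$. With $\varepsilon=e^{-K\varsigma}$, both $\psi$ and $\eta_1-\eta$ have the form $C\varepsilon^2(1+O(\varepsilon^2))$.

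\smallskip
{\it Step 2: $S_1=0$ is impossible.} In that case (\ref{S}) gives $S\sim C\varepsilon$, so $b$ has a limit $b_\infty$ with $r(b_\infty)=0$. Let $g\ne0$ and ${\cal H}$ be the gradient and Hessian of $r$ there. By (\ref{vs}), $w^2=w_0\varepsilon^j(1+O(\varepsilon^2))$ with $j>0$, and one integration of the equation for $b$ gives $S\sim C\varepsilon^j$. So $j=1$ and
\[
r=\ell\psi/w^2=C\varepsilon+O(\varepsilon^3).
\]
On the other hand, with $A=w_0/2K^2$, two integrations give
\[
b=b_\infty+A\varepsilon g+\tfrac14A^2\varepsilon^2{\cal H}g+O(\varepsilon^3),\qquad
r=A|g|^2\varepsilon+\tfrac34A^2{\cal H}(g,g)\,\varepsilon^2+O(\varepsilon^3).
\]
Thus ${\cal H}(g,g)=0$. However, $r=0$ means $\sqrt{n_3}=\sqrt{n_1}+\sqrt{n_2}$ for ordered axes, and then $R_i=-8v_i$ with $v=(\sqrt{n_1},\sqrt{n_2},-\sqrt{n_3})$. So $g$ is parallel to $v$, while (\ref{r}) gives
\[
3{\cal H}(v,v)=\sum v_i^2(8n_i^{-1}-16n_i^2)=24-16\sum n_i^3<0 .
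\]

\smallskip
{\it Step 3: $S_1>0$ is impossible.} For $r>0$ and ordered axes, (\ref{r2}) gives $n_3-n_2\le3\sqrt{n_1n_2}$. It follows that $|\nabla r|\le Cn_2\sqrt{n_1n_2}\le C\sqrt{n_2}\le Ce^{|b|}$. Now $|b|\le S_1\varsigma+C$, and $w^2\le Ce^{-4S_1\varsigma}$ because $\bar h_1\le-S_1$. So $b_{\varsigma\varsigma}$ decays exponentially, and $b$ approaches a straight line exponentially fast.

As $r>0$, this line is the axis of a channel. After relabeling, $b_\varsigma\to S_1(-2,1,1)$ and $d=b_2-b_3\to0$. By (\ref{Rij}), $d_{\varsigma\varsigma}=-Ud$, where $U=16w^2e^{-2b_1}$ up to an exponentially small relative error. Since $\bar h_1+S_1\le0$, the coefficient $U$ tends exponentially to a constant $U_\infty\ge0$. Such an equation has a basis of solutions asymptotic to $1$ and $\varsigma$, or to a sine and a cosine. No non-zero solution tends to zero, so $d\equiv0$.

With $X=e^{b_1}$ we now have $3r=4X-X^4$, and $(\ln X)_\eta=-2S/\psi$ near $\eta_1$. Comparison with $(\ln r)_\eta=2\bar z/\psi$ gives
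\[
X^3=\frac{4(1-u)}{4-u},\qquad u=-\frac{\bar z}{S}=-\frac{S_\eta}{\ell}.
\]
By (\ref{S}), $u_\eta=B/S^3$, where $B=\ell\bar z^2-\bar z_\eta S^2$ is constant. The logarithmic derivative of the formula for $X^3$ then yields
\[
B\psi=2S^2(4S^2+\bar z^2+5\bar zS).
\]
So $S$ is a rational function of $\eta$. Its square is a polynomial of degree at most two, so $S$ is affine. Then $u$ and $X$ are constant, contrary to $X\to0$. \qed

\section{DISCUSSION AND CONCLUSIONS}

Chauvet and Cervantes-Cota \cite{CC} expected anisotropic type IX solutions to evolve towards their closed FRW solution. For $\omega>-3/2$ such solutions exist exactly when $\Gamma<0$, but they have codimension one and none of them obeys the quadratic ansatz. All other solutions that escape collapse approach the flat power law. Their limiting shape $b_\infty$ need not be round, but their shear and scalar curvature vanish on the Hubble scale. The quadratic law survives asymptotically: $r/\mu$ converges in cases (ii) and (iii), and so does $\psi_{\eta\eta}$ by (\ref{eta}).

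For $\omega>0$, which includes the values allowed by observation, Theorems 1 and 2 give a dichotomy entirely in the physical frame. Either the volume of the universe goes to zero in finite proper time, or the universe lives forever and isotropizes. There are no eternally oscillating solutions, and no eternally expanding solutions with persistent shear.

For $\beta=-1$ our equations are those of general relativity with a scalar field $\Phi=\sqrt6\,\chi$ and a positive potential $V\propto e^{-\lambda\Phi}$, where $8\pi G=1$ and $\lambda^2=8/(3+2\omega)$. Theorem 1 is then a type IX no-hair theorem for the pure scalar field, without the largeness hypothesis of \cite{KM}. For $\lambda^2\ge2$, including the critical slope, every solution collapses. For $0<\lambda^2<2$, every solution that does not collapse tends to power-law inflation or to the closed, linearly expanding solution.

Tilted fluids and the range $\omega<-3/2$ are not covered. In that range the kinetic term of the scalar field changes sign in the Einstein frame, and the estimates used here do not apply.

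\begin{thebibliography}{99}
\bibitem{Mi} C.~W. Misner, Astrophys. J. {\bf 151}, 431 (1968).
\bibitem{CH} C.~B. Collins and S.~W. Hawking, Astrophys. J. {\bf 180}, 317 (1973).
\bibitem{Wa} R.~M. Wald, Phys. Rev. D {\bf 28}, 2118 (1983).
\bibitem{KM} Y. Kitada and K. Maeda, Phys. Rev. D {\bf 45}, 1416 (1992); Class. Quantum Grav. {\bf 10}, 703 (1993).
\bibitem{LW} X. Lin and R.~M. Wald, Phys. Rev. D {\bf 40}, 3280 (1989); {\bf 41}, 2444 (1990).
\bibitem{CC} P. Chauvet and J.~L. Cervantes-Cota, Phys. Rev. D {\bf 52}, 3416 (1995), gr-qc/9502015.
\bibitem{CN} J.~L. Cervantes-Cota and M. Nahmad, Gen. Rel. Grav. {\bf 33}, 767 (2001), gr-qc/0005032.
\bibitem{MW} J.~P. Mimoso and D. Wands, Phys. Rev. D {\bf 52}, 5612 (1995), gr-qc/9501039.
\bibitem{Gu} E. Guzm\'an, Phys. Lett. B {\bf 391}, 267 (1997).
\bibitem{HW} D.~J. Holden and D. Wands, Class. Quantum Grav. {\bf 15}, 3271 (1998).
\bibitem{Ha} J.~J. Halliwell, Phys. Lett. B {\bf 185}, 341 (1987).
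\bibitem{CG} A. Coley and M. Goliath, Phys. Rev. D {\bf 62}, 043526 (2000), gr-qc/0004060.
\bibitem{HO} R.~J. van den Hoogen and I. Olasagasti, Phys. Rev. D {\bf 59}, 107302 (1999).
\bibitem{AWS} Ashmita, J. Watanakampolkij and D. Samart, arXiv:2610.35953 (2026).
\bibitem{Di} R.~H. Dicke, Phys. Rev. {\bf 125}, 2163 (1962).
\bibitem{Na} H. Nariai, Prog. Theor. Phys. {\bf 40}, 49 (1968).
\bibitem{EM} G.~F.~R. Ellis and M.~A.~H. MacCallum, Commun. Math. Phys. {\bf 12}, 108 (1969).
\bibitem{FM} A.~E. Fischer and V. Moncrief, Class. Quantum Grav. {\bf 18}, 4493 (2001).
\bibitem{BK} V.~A. Belinskii and I.~M. Khalatnikov, Sov. Phys. JETP {\bf 36}, 591 (1973).
\end{thebibliography}
\end{document}
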